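\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\AAA}{{\mathcal{A}}}
\newcommand{\CCC}{{\mathcal{C}}}
\newcommand{\SSS}{{\mathcal{S}}}
\newcommand{\TTT}{{\mathcal{T}}}
\newcommand{\FFF}{{\mathcal{F}}}
\newcommand{\Zpoints}{{\mathcal{Z}}}
\newcommand{\II}{{\mathbf{I}}}
\newcommand{\RRR}{{\mathbf{R}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\gr}{{\mathrm{gr}}}
\newcommand{\df}{{\mathrm{df}}}

\begin{document}

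\title{Isoperimetry in chamber graphs and orbit harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\AAA$ be an arrangement of $n$ hyperplanes in general position in $\RR^d$ with $N$ chambers. We prove that any $s$ chambers are separated from the others by at least $s\log(N/s)/(n+1)$ facets, whatever the dimension. Simple random walk on the chambers therefore mixes in time polynomial in $n$. We also settle a conjecture of Marc which predicts the sharp form of this isoperimetric problem. In every dimension, the conjecture holds for sets which occupy a small enough constant fraction of the chambers. In every dimension $d\geq3$, it fails for sets which occupy close to half of them. Our lower bounds come from the orbit harmonics ring of a set of chambers and its relation to the rings of the restrictions to flats.
\end{abstract}

\maketitle

\section{Introduction}
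\label{sec:Introduction}

In this paper we study how many facets are needed to separate a set of chambers of a real hyperplane arrangement from its complement. We regard the set of chambers as a locus of points and read the answer from a graded ring attached to this locus. We begin with the geometric problem and then describe the algebra.

\subsection{Chambers and facets}
An affine arrangement $\AAA=\{H_1,\dots,H_n\}$ in $\RR^d$ with $n\geq d\geq1$ is in {\em general position} if any $d$ of its hyperplanes meet in exactly one point and no $d+1$ of them meet. For real $x$, put
\begin{equation}
\Phi_d(x):=\sum_{i=0}^d\binom xi .
\end{equation}
The set $\CCC$ of chambers of $\AAA$ has size $N:=\Phi_d(n)$; see \cite{Zaslavsky}. The {\em chamber graph} joins two chambers when they share a facet. For $\SSS\subseteq\CCC$, the {\em edge boundary} $\partial\SSS$ is the set of edges with exactly one endpoint in $\SSS$.

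Marc \cite{Marc} studied lower bounds on $\#\partial\SSS$ by topological methods. He found a lower bound for convex sets of chambers and conjectured that nonconvex sets cannot do better. In our notation, the conjectured bound reads as follows.

\begin{conjecture}[Marc]
\label{conj:marc}
Let $\AAA$ be in general position in $\RR^d$, and let $\SSS$ contain at most half of its chambers. If $\#\SSS=\Phi_d(k)$ with $k\geq d-1$, then $\#\partial\SSS\geq\Phi_{d-1}(k)$.
\end{conjecture}

Marc proved the case $d=2$. For $d=3$ he obtained a bound of the predicted order $(\#\SSS)^{2/3}$ and deduced that random walk on the chambers mixes rapidly. We know of no earlier bound of the predicted order $(\#\SSS)^{1-1/d}$ for $d\geq4$. Our results are as follows, where $\rho:=\#\SSS/N$ and logarithms are natural.
\begin{itemize}
\item For all $n$ and $d$ we have (see Theorem~\ref{thm:main})
\[
\#\partial\SSS\geq(1-\rho^{1/d})\cdot\frac{d}{(d!)^{1/d}}\cdot(\#\SSS)^{1-1/d}
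\qquad\text{and}\qquad
\#\partial\SSS\geq\frac{\#\SSS\cdot\log(1/\rho)}{n+1}.
\]
Lazy simple random walk on the chamber graph has $\varepsilon$-mixing time $O(d^2n^2\log(N/\varepsilon))$, with an absolute implied constant (see Corollary~\ref{cor:mixing}).
\item For each $d\geq2$ there is $\rho_d>0$ such that Conjecture~\ref{conj:marc} holds whenever $\rho\leq\rho_d$ (see Theorem~\ref{thm:small}).
\item Conjecture~\ref{conj:marc} is false for each $d\geq3$ (see Corollary~\ref{cor:false}). It fails by a constant factor, so it does not matter whether $k$ is taken to be real or integral.
\item Fix $d$ and let $n\to\infty$. The least number of facets which bisects the chambers of some arrangement in general position has order $d^{-1/2}\binom n{d-1}$, up to absolute constants. For $d=3$ this number is $(\frac14+o(1))n^2$. (See Theorem~\ref{thm:bisection}.)
\end{itemize}
The first two items hold for every maximum class of VC-dimension $d$, with the same proofs. We make no attempt to optimize $\rho_d$.

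\subsection{Orbit harmonics}
Let $\Zpoints\subseteq\QQ^n$ be a finite locus with vanishing ideal $\II(\Zpoints)\subseteq\QQ[x_1,\dots,x_n]$. The top-degree forms of the elements of $\II(\Zpoints)$ generate a homogeneous ideal $\gr\,\II(\Zpoints)$. The {\em orbit harmonics ring}
\begin{equation}
\RRR(\Zpoints):=\QQ[x_1,\dots,x_n]/\gr\,\II(\Zpoints)
\end{equation}
is a graded algebra of dimension $\#\Zpoints$. When $\Zpoints$ consists of the sign vectors of all chambers of an arrangement, this is the graded ring of Varchenko and Gelfand \cite{VG}.

Rhoades \cite{Rhoades} applied this construction to the locus of all faces. He filtered the resulting ring using one monomial for each flat. The layer belonging to a flat is the ring of the restriction to that flat, with degrees shifted by the codimension. An analogue of one half of this picture holds for an arbitrary set $\SSS$ of chambers. The faces in a given flat which are surrounded by $\SSS$ form a smaller locus. Multiplication by the monomial of the flat carries the monomial basis for this smaller locus {\em into} the monomial basis of $\RRR(\SSS)$; see Lemma~\ref{lem:strata}. We apply this to $\SSS$ and to its complement, and compare with the whole arrangement, where no loss occurs. Flats of codimension $1$ bound the number of uncut edges. Flats of codimension $d$ lead to the factor $d^{-1/2}$.

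Several ingredients have earlier sources. The link between standard monomials and shattering is developed by Anstee, R\'onyai, and Sali \cite{ARS}. The codimension $1$ case of Lemma~\ref{lem:strata} is an algebraic form of Haussler's shifting argument \cite{Haussler}, which was sharpened by Rubinstein, Bartlett, and Rubinstein \cite{RBR}. Kalai \cite{Kalai} deduced expansion from face counts for the duals of neighborly polytopes. Our counterexamples are Lawrence arrangements \cite{LW}, whose chambers we describe by a version of the `travels' of Ram\'irez Alfons\'in \cite{RA}.

\subsection{Organization}
{\bf Section~\ref{sec:Discrete}} introduces maximum classes and proves three estimates on simplicial complexes. The short {\bf Section~\ref{sec:Locus}} uses orbit harmonics to pass from sets of chambers to simplicial complexes. {\bf Section~\ref{sec:Lower}} contains all of our lower bounds. {\bf Section~\ref{sec:Lawrence}} constructs the counterexamples and closes with a question (Problem~\ref{prob:profile}).

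\section{Discrete Geometry}
\label{sec:Discrete}

\subsection{Maximum classes}
Write $[n]:=\{1,\dots,n\}$, and regard $\{\pm1\}^n$ as a graph in which two points are adjacent when they differ in one coordinate. A locus $\Zpoints\subseteq\{\pm1\}^n$ {\em shatters} $\sigma\subseteq[n]$ if it projects onto $\{\pm1\}^\sigma$. A locus $\CCC$ is a {\em maximum class} of dimension $d$ if it has $\Phi_d(n)$ points and shatters no set of size $d+1$. We always assume $n\geq d\geq1$.

Suppose $\AAA$ is in general position in $\RR^d$, and identify each chamber with its sign vector. Any $d+1$ of the hyperplanes cut out only $\Phi_d(d+1)=2^{d+1}-1$ chambers, so $\CCC$ is a maximum class of dimension $d$. The graph induced on $\CCC$ is the chamber graph. For any maximum class $\CCC$ and any $\SSS\subseteq\CCC$, we write $\partial\SSS$ for the set of edges between $\SSS$ and $\CCC-\SSS$. We write $\partial_e\SSS$ for the set of such edges in direction $e\in[n]$.

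\subsection{Deficiency}
Let $\Sigma_{n,d}$ be the simplicial complex of all subsets of $[n]$ of size at most $d$. The empty set counts as a face of every nonempty complex. For a family $\FFF\subseteq\Sigma_{n,d}$, let $\FFF_j$ be the family of its members of size $j$, and let $\deg_\FFF(e)$ be the number of its members which contain $e$.

\begin{defn}
The {\em deficiency} of $\FFF\subseteq\Sigma_{n,d}$ is
\[
\df_d(\FFF):=\sum_{\sigma\in\FFF}(d-\#\sigma)=d\cdot\#\FFF-\sum_{e\in[n]}\deg_\FFF(e).
\]
We also put $D_d(x):=\sum_{i=0}^d(d-i)\binom xi=\Phi_0(x)+\cdots+\Phi_{d-1}(x)$, so that $\df_d(\Sigma_{n,d})=D_d(n)$.
\end{defn}

We use Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lovasz}. It says that if $\Delta$ is a simplicial complex and $\#\Delta_\ell=\binom x\ell$ with $x\geq\ell\geq1$ real, then $\#\Delta_j\geq\binom xj$ for all $j\leq\ell$. One consequence, due to Bollob\'as and Thomason \cite{BT}, is that $\big(\#\Delta_j/\binom nj\big)^{1/j}$ is weakly decreasing in $j\geq1$.

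\begin{lemma}
\label{lem:power}
Let $\Delta\subseteq\Sigma_{n,d}$ be a nonempty simplicial complex. Then
\[
\df_d(\Delta)\geq\left(\frac{\#\Delta}{\Phi_d(n)}\right)^{1-1/d}D_d(n)
\qquad\text{and}\qquad
\df_d(\Delta)\geq\frac d{(d!)^{1/d}}\,(\#\Delta)^{1-1/d}\geq(\#\Delta)^{1-1/d}.
\]
\end{lemma}

\begin{proof}
If $d=1$ then $\df_1(\Delta)=D_1(n)=1$, so assume $d\geq2$. Put
\[
P(\alpha):=\sum_{j=0}^d\binom nj\alpha^j\qquad\text{and}\qquad Q(\alpha):=\sum_{j=0}^d(d-j)\binom nj\alpha^j ,
\]
and choose $\alpha\in[0,1]$ with $P(\alpha)=\#\Delta$. The numbers $c_j:=\#\Delta_j-\binom nj\alpha^j$ sum to zero, and $c_0=0$. By the Bollob\'as--Thomason inequality, there is an index $\ell$ such that $c_j\geq0$ for $j\leq\ell$ and $c_j\leq0$ for $j>\ell$. Therefore
\begin{equation}
\label{eq:sign-change}
\df_d(\Delta)-Q(\alpha)=\sum_{j=0}^d(d-j)c_j=\sum_{j=0}^d(\ell-j)c_j\geq0 .
\end{equation}
The first inequality of the lemma will follow once we know that $Q/P^{1-1/d}$ is weakly decreasing on $[0,1]$.

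There is a positive random variable $\xi$ with $\EE\,\xi^j=\binom nj/\binom dj$ for $0\leq j\leq d$. Indeed, take $\xi=1$ if $n=d$. If $n>d$, let $1/\xi$ have density proportional to $u^d(1-u)^{n-d-1}$ on $(0,1)$. Set $M_j(\alpha):=\EE(1+\alpha\xi)^j$. Then $P=M_d$ and $Q=d\,M_{d-1}$. Since $\alpha M_j'=j(M_j-M_{j-1})$, we find that
\[
\alpha\,\frac{\mathrm d}{\mathrm d\alpha}\log\frac{Q}{P^{1-1/d}}
=(d-1)\left(\frac{M_{d-1}}{M_d}-\frac{M_{d-2}}{M_{d-1}}\right).
\]
This is at most $0$ by the Cauchy--Schwarz inequality, which proves the first statement.

We may regard $\Delta$ as a complex on any larger ground set. As $n\to\infty$, the ratio $D_d(n)/\Phi_d(n)^{1-1/d}$ tends to $d/(d!)^{1/d}\geq1$. This gives the second statement.
\end{proof}

\begin{lemma}
\label{lem:real-k}
Let $\Delta\subseteq\Sigma_{n,d}$ be a simplicial complex with $\#\Delta=\Phi_d(k)$, where $k\geq d-1$ is real. Then $\df_d(\Delta)\geq D_d(k)$.
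\end{lemma}

\begin{proof}
The numbers $c_j:=\#\Delta_j-\binom kj$ for $0\leq j\leq d$ sum to zero. If they do not all vanish, let $\ell$ be the last index with $c_\ell>0$. Then $\ell\geq1$ and $\#\Delta_\ell=\binom x\ell$ for some $x>k$ with $x\geq\ell$. By Kruskal--Katona we have $c_j\geq0$ for all $j\leq\ell$. Now conclude as in \eqref{eq:sign-change}.
\end{proof}

When $n$ is much larger than $k$, Lemma~\ref{lem:real-k} has a stable form. Faces which use the unpopular vertices force extra deficiency.

\begin{lemma}
\label{lem:stability}
For each $d\geq2$ there is a constant $C_d$ with the following property. Let $k\geq d-1$ and $n\geq C_dk$, and let $\Delta\subseteq\Sigma_{n,d}$ be a simplicial complex with $\Phi_d(k)$ faces. There is a set $L\subseteq[n]$ with $\#L\geq n/2$ such that
\[
\df_d(\Delta)\geq D_d(k)+\frac mk,
\]
where $m$ is the number of faces of $\Delta$ which meet $L$.
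\end{lemma}

\begin{proof}
Write $s:=\Phi_d(k)\leq(2k)^d$. Let $L$ consist of $\lceil n/2\rceil$ vertices of smallest degree in $\Delta$. The degrees sum to at most $ds$, so $\deg_\Delta(e)\leq2ds/n$ for each $e\in L$. Let $\Delta'$ be the complex of faces disjoint from $L$. For $e\in L$, put
\[
\Lambda_e:=\{\sigma-\{e\}\,:\,\sigma\in\Delta\text{ and }e\text{ is the least element of }\sigma\cap L\}.
\]
Each $\Lambda_e$ is a simplicial complex whose faces have size at most $d-1$. We have $\sum_{e\in L}\#\Lambda_e=m$ and
\begin{equation}
\label{eq:split}
\df_d(\Delta)=\df_d(\Delta')+\sum_{e\in L}\df_{d-1}(\Lambda_e).
\end{equation}
Lemma~\ref{lem:power} and the bound $\#\Lambda_e\leq2^{d+1}dk^d/n$ give
\begin{equation}
\label{eq:links}
\df_{d-1}(\Lambda_e)\geq\frac{K\cdot\#\Lambda_e}{k},\qquad\text{where}\qquad K:=\left(\frac{n}{2^{d+1}dk}\right)^{1/(d-1)}.
\end{equation}

Next we bound $\df_d(\Delta')$. The polynomials $\Phi_d$ and $\Phi_d'$ are positive on $[d-1,\infty)$ and have degrees $d$ and $d-1$. The polynomials $D_d$ and $D_d'$ have degrees $d-1$ and $d-2$. Also $k(k^{d-1}-x^{d-1})\leq k^d-x^d$ for $0\leq x\leq k$. Hence there is $K_0$, depending only on $d$, such that
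\[
2^dk\,D_d(k)\leq K_0\,\Phi_d(k)\qquad\text{and}\qquad k\,\big(D_d(k)-D_d(x)\big)\leq K_0\,\big(\Phi_d(k)-\Phi_d(x)\big)
\]
whenever $d-1\leq x\leq k$. We claim that
\begin{equation}
\label{eq:core}
\df_d(\Delta')\geq D_d(k)-\frac{K_0m}k .
\end{equation}
If $s-m\geq2^{d-1}=\Phi_d(d-1)$, write $s-m=\Phi_d(x)$ with $d-1\leq x\leq k$ and apply Lemma~\ref{lem:real-k} to $\Delta'$. Otherwise $m\geq1$ and $s\leq2^dm$, so the right side of \eqref{eq:core} is at most $0$. This proves the claim.

Choose $C_d$ so that $n\geq C_dk$ forces $K\geq K_0+1$. The lemma follows from \eqref{eq:split}, \eqref{eq:links}, and \eqref{eq:core}.
\end{proof}

\section{The locus of a set of chambers}
\label{sec:Locus}

\subsection{Standard monomials}
Fix a term order on $\QQ[x_1,\dots,x_n]$ which refines degree, and abbreviate $x^\sigma:=\prod_{e\in\sigma}x_e$. Let $\Zpoints\subseteq\{\pm1\}^n$. A monomial is {\em standard} for $\Zpoints$ if it is not the leading monomial of any element of $\II(\Zpoints)$. The standard monomials descend to a basis of $\RRR(\Zpoints)$. They are squarefree because $x_e^2-1\in\II(\Zpoints)$.

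\begin{defn}
For $\Zpoints\subseteq\{\pm1\}^n$, let $\Delta(\Zpoints):=\{\sigma\subseteq[n]\,:\,x^\sigma\text{ is standard for }\Zpoints\}$.
\end{defn}

The family $\Delta(\Zpoints)$ is a simplicial complex with exactly $\#\Zpoints$ faces. If $\Zpoints\subseteq\Zpoints'$ then $\Delta(\Zpoints)\subseteq\Delta(\Zpoints')$.

Every face of $\Delta(\Zpoints)$ is shattered by $\Zpoints$. Indeed, if a pattern $y\in\{\pm1\}^\sigma$ does not occur in $\Zpoints$, then $\prod_{e\in\sigma}(x_e+y_e)$ vanishes on $\Zpoints$ and has leading monomial $x^\sigma$. In particular, a locus which shatters no set of size $d+1$ has at most $\Phi_d(n)$ points, which is the Sauer--Shelah lemma. For a maximum class $\CCC$ of dimension $d$, we conclude that $\Delta(\CCC)=\Sigma_{n,d}$.

\subsection{Restriction to flats}
For $\sigma\subseteq[n]$, define
\[
\Zpoints^\sigma:=\{y\in\{\pm1\}^{[n]-\sigma}\,:\,\text{all $2^{\#\sigma}$ extensions of $y$ to $[n]$ lie in $\Zpoints$}\}.
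\]
If $\SSS$ is a set of chambers of an arrangement in general position, then $\SSS^\sigma$ records the faces which span the flat $\bigcap_{e\in\sigma}H_e$ and are surrounded by chambers of $\SSS$. We write $\Zpoints^e$ for $\Zpoints^{\{e\}}$, so that $\#\Zpoints^e$ counts the edges of $\Zpoints$ in direction $e$. The complex $\Delta(\Zpoints^\sigma)$ is formed using the restriction of our term order.

\begin{lemma}
\label{lem:strata}
If $\tau\in\Delta(\Zpoints^\sigma)$, then $\sigma\cup\tau\in\Delta(\Zpoints)$. In particular, $\#\Zpoints^e\leq\deg_{\Delta(\Zpoints)}(e)$ for every $e$, and $\sigma\in\Delta(\Zpoints)$ whenever $\Zpoints^\sigma\neq\varnothing$.
\end{lemma}

\begin{proof}
Suppose that $x^\sigma x^\tau$ is the leading monomial of some $f\in\II(\Zpoints)$. After reducing modulo the $x_e^2-1$, we may assume that $f=\sum_\pi c_\pi x^\pi$ is multilinear. The polynomial $g:=\sum_{\pi\supseteq\sigma}c_\pi x^{\pi-\sigma}$ has leading monomial $x^\tau$. For $y\in\{\pm1\}^{[n]-\sigma}$ we have
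\[
g(y)=2^{-\#\sigma}\sum_{z\in\{\pm1\}^\sigma}z^\sigma f(z,y),
\]
so $g$ vanishes on $\Zpoints^\sigma$. Hence $\tau\notin\Delta(\Zpoints^\sigma)$.
\end{proof}

For the whole class, Lemma~\ref{lem:strata} loses no edges. This converts upper bounds on uncut edges into lower bounds on cut edges.

\begin{proposition}
\label{prop:transfer}
Let $\CCC=\SSS\sqcup\TTT$ be a maximum class of dimension $d$. For every $e\in[n]$ we have
\begin{equation}
\label{eq:direction}
\#\partial_e\SSS\geq\deg_{\Sigma_{n,d}}(e)-\deg_{\Delta(\SSS)}(e)-\deg_{\Delta(\TTT)}(e).
\end{equation}
Consequently,
\begin{equation}
\label{eq:transfer}
\#\partial\SSS\geq\df_d(\Delta(\SSS))+\df_d(\Delta(\TTT))-D_d(n).
\end{equation}
\end{proposition}

\begin{proof}
Forgetting the coordinate $e$ maps $\CCC$ onto a locus with $\#\CCC-\#\CCC^e$ points. This locus shatters no set of size $d+1$, so
\[
\#\CCC^e\geq\Phi_d(n)-\Phi_d(n-1)=\Phi_{d-1}(n-1)=\deg_{\Sigma_{n,d}}(e).
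\]
Since $\#\partial_e\SSS=\#\CCC^e-\#\SSS^e-\#\TTT^e$, Lemma~\ref{lem:strata} gives \eqref{eq:direction}. To obtain \eqref{eq:transfer}, sum over $e$ and use $\#\Delta(\SSS)+\#\Delta(\TTT)=\#\Sigma_{n,d}$.
\end{proof}

\section{Lower bounds}
\label{sec:Lower}

Throughout this section, $\CCC=\SSS\sqcup\TTT$ is a maximum class of dimension $d$ on $[n]$, both parts are nonempty, and $N=\Phi_d(n)$.

\subsection{Bounds in every dimension}

\begin{theorem}
\label{thm:main}
With $\rho=\#\SSS/N$, we have
\begin{equation}
\label{eq:main}
\#\partial\SSS\geq\left(\rho^{1-1/d}+(1-\rho)^{1-1/d}-1\right)D_d(n).
\end{equation}
In particular,
\[
\#\partial\SSS\geq(1-\rho^{1/d})\,\frac d{(d!)^{1/d}}\,(\#\SSS)^{1-1/d}
\qquad\text{and}\qquad
\#\partial\SSS\geq\frac{\#\SSS\cdot\log(1/\rho)}{n+1}.
\]
\end{theorem}

\begin{proof}
The inequality \eqref{eq:main} follows from \eqref{eq:transfer} and Lemma~\ref{lem:power}. Since $(1-\rho)^{1-1/d}\geq1-\rho$, it implies
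\begin{equation}
\label{eq:one-sided}
\#\partial\SSS\geq(\rho^{1-1/d}-\rho)\,D_d(n).
\end{equation}
Lemma~\ref{lem:power} applied to $\Sigma_{n,d}$ gives $D_d(n)\geq d\,(d!)^{-1/d}N^{1-1/d}$, and the first consequence follows.

For the second, the identity $\binom nd=\frac{n-d+1}d\binom n{d-1}$ shows that $N\leq\frac{n+1}d\,\Phi_{d-1}(n)\leq\frac{n+1}d\,D_d(n)$. Combine this with \eqref{eq:one-sided} and the inequality $\rho^{-1/d}-1\geq\frac1d\log(1/\rho)$.
\end{proof}

Lazy simple random walk on a graph stays put with probability $\frac12$ and otherwise moves to a uniformly chosen neighbor.

\begin{corollary}
\label{cor:mixing}
For $0<\varepsilon\leq\frac12$, lazy simple random walk on $\CCC$ has $\varepsilon$-mixing time $O(d^2n^2\log(N/\varepsilon))$ in total variation. The implied constant is absolute.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:strata}, any subset $\SSS\subseteq\CCC$ spans at most $d\cdot\#\SSS$ edges. If $\#\SSS\leq N/2$, Theorem~\ref{thm:main} shows that the sum of the degrees of the vertices in $\SSS$ is at most
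\[
2d\cdot\#\SSS+\#\partial\SSS\leq4d(n+1)\cdot\#\partial\SSS .
\]
One side of any cut has at most $N/2$ vertices, so the lazy walk has conductance $\varphi\geq1/(8d(n+1))$. Each stationary probability is at least $\pi_{\min}\geq1/(2dN)$. By the theorem of Sinclair and Jerrum \cite{SJ}, a lazy reversible chain mixes in $O(\varphi^{-2}\log(1/(\varepsilon\pi_{\min})))$ steps. Since $d\leq N$, the corollary follows.
\end{proof}

\subsection{Small sets}
Theorem~\ref{thm:main} gives the bound of Conjecture~\ref{conj:marc} asymptotically when $k\to\infty$ and $\rho\to0$. To get the exact bound in a linear range, we use the directions $e$ separately.

\begin{theorem}
\label{thm:small}
For each $d\geq2$ there is $\rho_d>0$ with the following property. If $\#\SSS=\Phi_d(k)\leq\rho_dN$ for a real number $k\geq d-1$, then $\#\partial\SSS\geq\Phi_{d-1}(k)$.
\end{theorem}

\begin{proof}
The ratio $\Phi_d(k)/k^d$ is bounded below on $[d-1,\infty)$ by a positive constant depending on $d$, and $N\leq(2n)^d$. We may therefore choose $\rho_d$ so that the hypothesis forces $n\geq\max(C_d,8d^2)\cdot k$.

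Put $\Delta:=\Delta(\SSS)$ and $\Upsilon:=\Sigma_{n,d}-\Delta(\TTT)$. Both families have $\#\SSS$ members, and $\Upsilon$ is closed upward in $\Sigma_{n,d}$. Proposition~\ref{prop:transfer} reads
\begin{equation}
\label{eq:two-forms}
\#\partial_e\SSS\geq\deg_\Upsilon(e)-\deg_\Delta(e)
\qquad\text{and}\qquad
\#\partial\SSS\geq\df_d(\Delta)-\df_d(\Upsilon).
\end{equation}
Take $L$ and $m$ as in Lemma~\ref{lem:stability}. Let $\beta$ be the number of members of $\Upsilon$ of size less than $d$. The map $\sigma\mapsto\sigma\cup\{e\}$ sends these members into $\Upsilon$ and is at most two-to-one, so $\deg_\Upsilon(e)\geq\beta/2$ for every $e$. Summing the first inequality of \eqref{eq:two-forms} over $e\in L$ gives
\[
\#\partial\SSS\geq\frac{\beta n}4-dm .
\]

Suppose that $\#\partial\SSS<\Phi_{d-1}(k)$. Since $\Phi_{d-1}(k)\leq2k\,\Phi_{d-2}(k)$ and $n\geq8d^2k$, we obtain
\[
\df_d(\Upsilon)\leq d\beta\leq\frac{4d^2m}n+\frac{4d\,\Phi_{d-1}(k)}n\leq\frac mk+\Phi_{d-2}(k).
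\]
Lemma~\ref{lem:stability} and the second inequality of \eqref{eq:two-forms} now give
\[
\#\partial\SSS\geq D_d(k)-\Phi_{d-2}(k)\geq\Phi_{d-1}(k),
\]
which is a contradiction.
\end{proof}

\subsection{Large sets}
In this subsection $d\geq2$ is fixed, and $\CCC$ is the set of chambers of an arrangement in general position. We improve Theorem~\ref{thm:main} for large $n$ by comparing with a problem about colorings.

Suppose that some of the $d$-subsets of $[m]$ are colored red or blue. A $(d-1)$-subset is {\em mixed} if it lies in both a red set and a blue set. It is {\em pure red} if every $d$-set containing it is red, and {\em pure blue} is defined in the same way. The {\em density} of a family of $j$-subsets of $[m]$ is its size divided by $\binom mj$.

\begin{defn}
For $0<\rho<1$, consider sequences of colorings of {\em all} the $d$-subsets of $[m]$, with $m\to\infty$, in which the red density tends to $\rho$ and the mixed density converges. Let $\mu_d(\rho)$ be the infimum of the limiting mixed densities.
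\end{defn}

We use the zone theorem of Edelsbrunner, Seidel, and Sharir \cite{ESS}. For fixed $d$, consider an arrangement of $n$ hyperplanes in $\RR^d$ and one further hyperplane. The theorem says that the chambers which meet the further hyperplane have $O(n^{d-1})$ faces in total, where a face is counted once for each of these chambers that it bounds.

\begin{proposition}
\label{prop:coloring}
Consider a sequence of arrangements in general position in $\RR^d$ with $n\to\infty$, and sets of chambers $\SSS$ with $\#\SSS/N\to\rho\in(0,1)$. Then
\[
\liminf\ \#\partial\SSS\Big/\binom n{d-1}\geq\mu_d(\rho).
\]
\end{proposition}

\begin{proof}
We may assume that $\#\partial\SSS/\binom n{d-1}$ has a finite limit $\beta$. Each $d$-set $\sigma$ determines a vertex of the arrangement, which is surrounded by a cube of $2^d$ chambers. Color $\sigma$ red if these chambers all lie in $\SSS$, color it blue if they all lie in $\TTT$, and otherwise leave it uncolored.

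{\em Step 1: there are $o(n^d)$ uncolored sets.}
Let $f(c)$ and $v(c)$ be the numbers of facets and of vertices of a chamber $c$. Fix $e$ and consider the chambers with a facet in $H_e$. Their vertices off $H_e$ are counted by the zone theorem for $\AAA-\{H_e\}$. Each of the $\binom{n-1}{d-1}$ vertices on $H_e$ belongs to $2^d$ chambers. Thus these chambers satisfy $\sum v(c)=O(n^{d-1})$. Summing over $e$ gives $\sum_{c\in\CCC}f(c)\,v(c)=O(n^d)$. We also have $v(c)\leq f(c)^d$.

An uncolored vertex belongs to a chamber which is an endpoint of an edge in $\partial\SSS$. Sort these endpoints according to whether $f(c)\leq t$. The number of uncolored sets is then at most $2t^d\cdot\#\partial\SSS+O(n^d/t)$. Taking $t=n^{1/(d+1)}$ finishes this step.

By Lemma~\ref{lem:strata}, the red sets lie in $\Delta(\SSS)$ and the blue sets lie in $\Delta(\TTT)$. In particular, there are at most $\#\SSS$ red sets and at most $\#\TTT$ blue sets. By Step 1, the red density tends to $\rho$.

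{\em Step 2: the mixed density is at most $\beta+o(1)$.}
Put $I:=\Delta(\SSS)\cap\Delta(\TTT)$ and $U:=\Sigma_{n,d}-(\Delta(\SSS)\cup\Delta(\TTT))$. The inequality \eqref{eq:transfer} says that
\[
\#\partial\SSS\geq\df_d(I)-\df_d(U).
\]
Every mixed set lies in $I$, so $\df_d(I)$ is at least the number of mixed sets. The family $U$ is closed upward and the members of $U_d$ are uncolored. Double counting gives $(n-d+1)\cdot\#U_{d-1}\leq d\cdot\#U_d=o(n^d)$. Hence $\df_d(U)=\#U_{d-1}+O(n^{d-2})=o(n^{d-1})$.

{\em Step 3: sampling.}
Fix $\varepsilon>0$ and an integer $m$ with $d^2/(m\varepsilon^2)<\varepsilon/(\beta+\varepsilon)$. Restrict the coloring to a uniformly random $m$-subset $W\subseteq[n]$. By Step 1, all $d$-subsets of $W$ are colored with probability $1-o(1)$. By Step 2 and Markov's inequality, the mixed density in $W$ is at most $\beta+\varepsilon$ with probability at least $\varepsilon/(\beta+\varepsilon)-o(1)$.

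Two independent uniform $d$-subsets of $W$ intersect with probability at most $d^2/m$. The red density in $W$ therefore has variance at most $d^2/m+o(1)$. By Chebyshev's inequality, it differs from $\rho$ by more than $\varepsilon$ with probability at most $d^2/(m\varepsilon^2)+o(1)$.

For large $n$, some $W$ is fully colored, has mixed density at most $\beta+\varepsilon$, and has red density within $\varepsilon$ of $\rho$. Letting $\varepsilon\to0$ and $m\to\infty$ gives $\mu_d(\rho)\leq\beta$.
\end{proof}

Two $r$-sets are {\em adjacent} if they share $r-1$ elements. Christofides, Ellis, and Keevash \cite{CEK} proved that there is an absolute constant $c_0>0$ with the following property. If $1\leq r\leq m-1$ and a family of $r$-subsets of $[m]$ has density $\alpha$, then the sets outside the family which are adjacent to one of its members have density at least
\[
c_0\sqrt{\frac m{r(m-r)}}\;\alpha(1-\alpha).
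\]

\begin{lemma}
\label{lem:mu}
There is an absolute constant $c>0$ such that $\mu_d(\rho)\geq c\,\rho(1-\rho)/\sqrt d$ for all $d\geq2$. Furthermore, $\mu_3(\frac12)\geq\frac12$.
\end{lemma}

\begin{proof}
Take a sequence of colorings as in the definition of $\mu_d(\rho)$, and pass to a subsequence along which all densities below converge. Let $\alpha$ and $\mu$ be the limiting pure red and mixed densities. Choosing a random $(d-1)$-subset of a random $d$-set shows that $\alpha\leq\rho\leq\alpha+\mu$. A set which is adjacent to a pure red set is pure red or mixed. Therefore
\[
\mu\geq\frac{c_0\,\alpha(1-\alpha)}{\sqrt{d-1}}\geq\frac{c_0\,(\rho(1-\rho)-\mu)}{\sqrt{d-1}} .
\]
This proves the first statement, with $c=c_0/(1+c_0)$.

Now let $d=3$ and $\rho=\frac12$. A pure red pair and a pure blue pair cannot share an element. We may thus write $[m]=A\sqcup B$ with all pure red pairs inside $A$ and all pure blue pairs inside $B$. After exchanging the colors if necessary, we have $\#A/m\to a=\frac12+u$ and $\#B/m\to b=\frac12-u$ with $0\leq u\leq\frac12$. The pure blue density is at most $b^2$ in the limit, so it suffices to show that $\alpha\leq\alpha_0:=\frac12-b^2$.

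The triples which consist of a pure red pair and an element of $B$ have limiting density $3\alpha b$. The triples in $A$ which contain no pure red pair have limiting density at most $(a^2-\alpha)^{3/2}$, by Kruskal--Katona. Counting red triples gives
\[
\tfrac12\geq F(\alpha):=3\alpha b+a^3-(a^2-\alpha)^{3/2}.
\]
The function $F$ is strictly increasing on $[0,a^2]$. We have $\alpha_0\geq0$ and $a^2-\alpha_0=2u^2$, and direct expansion gives
\[
F(\alpha_0)=\tfrac12+u\left(\tfrac32-3u+(4-2\sqrt2)u^2\right)\geq\tfrac12 .
\]
Hence $\alpha\leq\alpha_0$.
\end{proof}

\section{Lawrence arrangements: A counterexample}
\label{sec:Lawrence}

Fix a subset $A\subseteq[n]$, and color a $d$-set red when it has at least $a$ elements in $A$. Such threshold colorings have few mixed sets. In this section we build arrangements in which each mixed set costs only about one facet. Throughout, the integers $d\geq2$ and $1\leq a\leq d$ are fixed, and implied constants may depend on $d$.

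\subsection{Chambers as words}
Put $q:=d+2$. For integers $i,e\geq0$, define
\[
\epsilon_{i,e}:=\begin{cases}-1&\text{if }e\equiv i\pmod q,\\+1&\text{otherwise.}\end{cases}
\]
We read a word $x=x_0x_1\cdots x_m$ in the letters $\pm1$ from left to right, and assign to each position $e$ a {\em state} $(i,c)$ such that $x_e=c\,\epsilon_{i,e}$. We call $i$ the {\em row} of the state. The state at $0$ is $(0,x_0\epsilon_{0,0})$. Suppose that the state at $e-1$ is $(i,c)$. If $x_e=c\,\epsilon_{i,e}$, the state at $e$ is again $(i,c)$. Otherwise $e$ is a {\em switch}, and the state at $e$ is $(i+1,x_e\epsilon_{i+1,e})$.

Let $P(x)\subseteq[m]$ be the set of switches, and let $\ell(x):=\#P(x)$. Every subset of $[m]$ is the switch set of exactly two words, and these words are negatives of each other.

For a large real number $t$, consider the linear forms
\[
\lambda_e(u):=\sum_{i=0}^d\epsilon_{i,e}\,t^{ie}\,u_i\qquad(0\leq e\leq n)
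\]
on $\RR^{d+1}$. By the rearrangement inequality, the expansion of each maximal minor of the coefficient matrix has a unique term of highest degree in $t$. Thus any $d+1$ of the forms are linearly independent when $t$ is large.

\begin{lemma}
\label{lem:words}
For large $t$, the sign vectors of the chambers of the central arrangement defined by $\lambda_0,\dots,\lambda_n$ are the words $x=x_0\cdots x_n$ with $\ell(x)\leq d$.
\end{lemma}

\begin{proof}
Let $x$ have switches $p_1<\cdots<p_\ell$ with $\ell\leq d$, and let its successive states be $(0,c_0),\dots,(\ell,c_\ell)$. Put $w_i:=\sum_{j\leq i}(p_j-\frac12)$. Define $u_i:=c_i\,t^{-w_i}$ for $i\leq\ell$, and $u_i:=0$ for $i>\ell$. The exponent $ie-w_i$ has a unique maximum over $0\leq i\leq\ell$, attained when $i$ is the row of $x$ at $e$. Hence $\lambda_e(u)$ has sign $x_e$ for large $t$.

This produces $2\Phi_d(n)$ chambers. That is the total number of chambers of a generic central arrangement of $n+1$ hyperplanes in $\RR^{d+1}$.
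\end{proof}

Choose a position $g\in[n]$ with $g\equiv a+1\pmod q$. The hyperplanes $\lambda_e=0$ for $e\neq g$ cut out an arrangement $\AAA_g$ of $n$ hyperplanes in general position in the affine space $\{\lambda_g=1\}\cong\RR^d$. Its set of chambers is
\[
\CCC_g=\{x=x_0\cdots x_n\,:\,x_g=+1\text{ and }\ell(x)\leq d\},
\]
and $x\mapsto P(x)$ is a bijection from $\CCC_g$ to $\Sigma_{n,d}$.

The signs $\epsilon_{i,e}$ were chosen so that the row can be recognized locally. Put $R:=(d+1)q$.

\begin{lemma}
\label{lem:rigid}
Let $x$ and $x'$ be words of the same length, each with at most $d$ switches.
\begin{enumerate}
\item Suppose that $x$ and $x'$ agree on $R$ consecutive positions, on which $x$ has constant state $(i,c)$. Then $x'$ has state $(i,c)$ at one of these positions.
\item There are at most $K:=(d+2)(2R+1)$ ways to change one letter of $x$ and obtain a word with at most $d$ switches.
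\end{enumerate}
\end{lemma}

\begin{proof}
(1) Divide the positions into $d+1$ blocks of length $q$. Some block contains no switch of $x'$, so $x'$ has a constant state $(i',c')$ there. We have $c\,\epsilon_{i,e}=c'\epsilon_{i',e}$ throughout this block. If $i\neq i'$, the product $\epsilon_{i,e}\epsilon_{i',e}$ takes both signs on any $q$ consecutive positions, because $0\leq i,i'\leq d$ and $q\geq3$. Therefore $i=i'$, and then $c=c'$.

(2) Suppose that $x'$ differs from $x$ only at $e$, and that $x$ has constant state $(i,c)$ on the positions $e-R,\dots,e+R$. By (1), the word $x'$ has state $(i,c)$ both before $e$ and after $e$. Rows increase at every switch, so $x'$ has state $(i,c)$ at $e$. This gives the contradiction $x'_e=x_e$. Hence $e$ lies within distance $R$ of a switch of $x$ or of an end of the word.
\end{proof}

\subsection{A threshold cut}
Define
\[
\SSS_g:=\{x\in\CCC_g\,:\,x\text{ has at least $a$ switches in }[g]\},
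\qquad\text{so that}\qquad
\#\SSS_g=\sum_{j=a}^d\binom gj\Phi_{d-j}(n-g).
\]

\begin{lemma}
\label{lem:cut}
We have $\#\partial\SSS_g\leq\binom g{a-1}\binom{n-g}{d-a}+O(n^{d-2})$.
\end{lemma}

\begin{proof}
Consider an edge between $x\notin\SSS_g$ and $x'\in\SSS_g$. Let $y$ and $y'$ be the prefixes of $x$ and $x'$ on the positions $0,\dots,g$. Then
\[
\ell(y)\leq a-1<a\leq\ell(y')\leq d,
\]
and the two words differ at a position $e<g$. The edge is determined by $y$, by $e$, and by the switches of $x'$ after $g$. Since $y_g=+1$, the prefix $y$ is determined by $P(y)$. Given $y$, Lemma~\ref{lem:rigid} (2) leaves at most $K$ choices for $e$. Given $y$ and $e$, there are at most $\Phi_{d-\ell(y')}(n-g)$ choices for the later switches. We distinguish three cases.

First suppose that $\ell(y)\leq a-2$, or that $y$ has a switch at $g$. There are $O(n^{a-2})$ such prefixes, and each contributes $O(n^{d-a})$ edges. The total is $O(n^{d-2})$.

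Next suppose that $\ell(y')\geq a+1$. There are $O(n^{a-1})$ prefixes $y$, and each contributes $O(n^{d-a-1})$ such edges. The total is again $O(n^{d-2})$.

In the remaining case we have $\ell(y)=a-1$ and $\ell(y')=a$, and $y$ has no switch at $g$. We claim that $e=g-1$. Since $g\equiv a+1\pmod q$, we have
\[
\epsilon_{a-1,g-1}\,\epsilon_{a-1,g}=+1\qquad\text{and}\qquad\epsilon_{a,g-1}\,\epsilon_{a,g}=-1 .
\]
The word $y$ is in row $a-1$ at both $g-1$ and $g$, so $y_{g-1}y_g=+1$. The word $y'$ is either in row $a$ at both positions, or it switches out of row $a-1$ at $g$. Either way $y'_{g-1}y'_g=-1$. Since $y_g=y'_g$, the claim follows. This case contributes at most $\binom g{a-1}\Phi_{d-a}(n-g)$ edges.
\end{proof}

For $0<p<1$, define
\[
\rho_a(p):=\sum_{j=a}^d\binom djp^j(1-p)^{d-j}
\qquad\text{and}\qquad
\beta_a(p):=\binom{d-1}{a-1}p^{a-1}(1-p)^{d-a}.
\]
The function $\rho_a$ is an increasing bijection from $(0,1)$ to itself.

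\begin{theorem}
\label{thm:construction}
Let $0<p<1$, and let $s_n$ be integers with $s_n/\Phi_d(n)\to\rho_a(p)$. For all large $n$, there is an arrangement of $n$ hyperplanes in general position in $\RR^d$ and a set $\SSS$ of exactly $s_n$ of its chambers such that
\[
\#\partial\SSS\leq(\beta_a(p)+o(1))\binom n{d-1}.
\]
\end{theorem}

\begin{proof}
Let $g\equiv a+1\pmod q$ be the least position with $\#\SSS_g\geq s_n$. The number $\#\SSS_g$ is weakly increasing in $g$, and $\#\SSS_g/N\to\rho_a(p')$ whenever $g/n\to p'\in(0,1)$. Hence $g/n\to p$, and the surplus $z:=\#\SSS_g-s_n$ is $o(n^d)$. Lemma~\ref{lem:cut} gives the desired bound for $\SSS_g$. It remains to remove $z$ chambers at a cost of $o(n^{d-1})$ edges.

For $h\geq0$, let $\Zpoints_h:=\{x\in\CCC_g\,:\,P(x)\subseteq[h]\}$. Suppose that $x\in\Zpoints_h$ has $d$ switches, all of them at most $h-2R$. Any neighbor $x'$ of $x$ agrees with $x$ on $R$ consecutive positions among $h-2R,\dots,h$. By Lemma~\ref{lem:rigid} (1), the word $x'$ has reached row $d$ by position $h$, so $x'\in\Zpoints_h$. The other $O((h+1)^{d-1})$ members of $\Zpoints_h$ have at most $K$ neighbors each. Moreover, $\#(\Zpoints_{h+1}-\Zpoints_h)=\Phi_{d-1}(h)$. It follows that
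\begin{equation}
\label{eq:trim}
\#\partial\Zpoints=O((h+1)^{d-1})\qquad\text{whenever}\qquad\Zpoints_h\subseteq\Zpoints\subseteq\Zpoints_{h+1}.
\end{equation}

Let $h$ be the least integer with $\binom hd\geq z$. Then $h=o(n)$, so $h\leq g$ for large $n$, and $\#(\SSS_g\cap\Zpoints_h)\geq\binom hd\geq z$. Refine the chain $\varnothing\subseteq\Zpoints_0\subseteq\cdots\subseteq\Zpoints_h$ so that it adds one chamber at a time. Some member $\Zpoints$ of the refined chain satisfies $\#(\SSS_g\cap\Zpoints)=z$. The set $\SSS:=\SSS_g-\Zpoints$ has size $s_n$, and $\partial\SSS\subseteq\partial\SSS_g\cup\partial\Zpoints$. By \eqref{eq:trim} we have $\#\partial\Zpoints=o(n^{d-1})$.
\end{proof}

For $a=d$ we have $\beta_d(p)=\rho_d(p)^{1-1/d}$, where $\rho_d(p)=p^d$ is the function just defined. The bound of Theorem~\ref{thm:small} is therefore asymptotically attained. For large sets, other values of $a$ do better.

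\begin{corollary}
\label{cor:false}
Let $d\geq3$ and $2^{-d/(d-1)}<\rho<\frac12$, and put $k:=\lfloor\rho^{1/d}n\rfloor$. There is $\eta>0$ such that, for all large $n$, some arrangement of $n$ hyperplanes in general position in $\RR^d$ has a set of chambers $\SSS$ with
\[
\#\SSS=\Phi_d(k)\leq N/2\qquad\text{and}\qquad\#\partial\SSS\leq(1-\eta)\,\Phi_{d-1}(k).
\]
In particular, Conjecture~\ref{conj:marc} is false in dimension $d$.
\end{corollary}

\begin{proof}
We have $\Phi_d(k)/N\to\rho$ and $\Phi_{d-1}(k)/\binom n{d-1}\to\rho^{1-1/d}>\frac12$. Apply Theorem~\ref{thm:construction} with $a=2$ and with $p$ chosen so that $\rho_2(p)=\rho$. Since $d\geq3$, we have
\[
\beta_2(p)=(d-1)\,p\,(1-p)^{d-2}\leq\left(1-\frac1{d-1}\right)^{d-2}\leq\frac12 .\qedhere
\]
\end{proof}

\subsection{Bisection}
Let $B(n,d)$ be the minimum of $\#\partial\SSS$ over all arrangements of $n$ hyperplanes in general position in $\RR^d$ and all sets $\SSS$ of $\lfloor N/2\rfloor$ chambers. Conjecture~\ref{conj:marc} predicts that $B(n,d)/\binom n{d-1}$ stays above $\frac12$ for large $n$ in every dimension. In fact, the limiting value of this ratio decays with $d$.

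\begin{theorem}
\label{thm:bisection}
There are absolute constants $0<c<C$ such that, for every $d\geq2$,
\[
\frac c{\sqrt d}\leq\liminf_{n\to\infty}\frac{B(n,d)}{\binom n{d-1}}\leq\limsup_{n\to\infty}\frac{B(n,d)}{\binom n{d-1}}\leq\frac C{\sqrt d}.
\]
In dimension three, $B(n,3)=(\frac14+o(1))n^2$.
\end{theorem}

\begin{proof}
The lower bounds follow from Proposition~\ref{prop:coloring} and Lemma~\ref{lem:mu}. For the upper bounds, apply Theorem~\ref{thm:construction} with $a=\lceil d/2\rceil$ and with $p$ chosen so that $\rho_a(p)=\frac12$. By Stirling's formula, the maximum of $\beta_a$ on $(0,1)$ is $O(d^{-1/2})$, with an absolute implied constant. When $d=3$ we have $a=2$ and $p=\frac12$, and $\beta_2(\frac12)=\frac12$.
\end{proof}

Two gaps remain. We have not found the exact bisection constant for $d\geq4$. Also, the proof of Proposition~\ref{prop:coloring} requires $d$ to be fixed, so for growing $d$ we have only the weaker bound of Theorem~\ref{thm:main}.

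\begin{problem}
\label{prob:profile}
For odd $d\geq5$, does $B(n,d)/\binom n{d-1}$ tend to $2^{1-d}\binom{d-1}{(d-1)/2}$? Is there an absolute constant $c>0$ such that $\#\partial\SSS\geq c\sqrt d\cdot\#\SSS/n$ for all $n\geq d$, every maximum class of dimension $d$ on $[n]$, and every subset $\SSS$ containing at most half of the class?
\end{problem}

\end{document}
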